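\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\Cb}{Cb}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cb}{\mathrm{c}}
\newcommand{\conc}{{}^\frown}

\title{Lovely pairs of models: a direct axiomatisation}
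\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a simpler proof of Ben-Yaacov's theorem that the lovely pairs
  of a thick simple compact abstract theory $T$ are the saturated models
  of a thick simple compact abstract theory $T^\fP$, and of his
  characterisation of independence in $T^\fP$.
  The theory $T^\fP$ is obtained by adding one axiom scheme to $T$, and
  dividing in it is computed from the definition.
\end{abstract}

\maketitle

\section*{Introduction}

Poizat's beautiful pairs of stable structures \cite{Poi} were extended
to simple theories, under the name of lovely pairs, by Ben-Yaacov,
Pillay and Vassiliev \cite{BPV}.
A saturated model of the first order theory of lovely pairs need not be
lovely.
Ben-Yaacov \cite{Pairs} showed that this defect disappears among compact
abstract theories, or \emph{cats}:

\begin{thm}[\cite{Pairs}]
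  \label{thm:main}
  Let $T$ be a thick simple cat, for instance a simple first order
  theory.
  There is a cat $T^\fP$, with $|T^\fP| = |T|$, such that:
  \begin{enumerate}
  \item For every $\kappa > |T|$, the $\kappa$-saturated e.c.\ models of
    $T^\fP$ are the $\kappa$-lovely pairs of $T$.
    This determines $T^\fP$ among cats in its language, and the
    completions of $T^\fP$ correspond bijectively to those of $T$.
  \item $T^\fP$ is thick, and it is semi-Hausdorff or Hausdorff whenever
    $T$ is.
  \item $T^\fP$ is simple, and $\tp^\fP(b/ac)$ does not divide over $a$
    if and only if, in the sense of $T$,
    \[
      b \ind_{aP} c \qquad\text{and}\qquad
      \Cb(ab/P) \ind_{\Cb(a/P)} \Cb(ac/P).
    \]
    Equivalently, $b_{<\omega} \ind_{a_{<\omega}} c_{<\omega}$ for some,
    or every, Morley sequence $(a_ib_ic_i : i<\omega)$ in $\tp(abc/P)$.
  \end{enumerate}
\end{thm}

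The proof in \cite{Pairs} first shows that pairs and free embeddings form
an abstract elementary category with amalgamation.
Its types are described by sets of Morley sequences.
A construction of concurrently indiscernible sequences shows that these
sets are closed, a compact language is built on them, and a general
theorem of \cite{Pos} turns the category into a cat.
Simplicity is then obtained from the Kim--Pillay characterisation, by
proving the independence theorem for pairs.
A variant, outlined in Section~4 of the same paper, uses a quotient of
type-space functors and a transfer theorem from \cite{Thick}.
We know of no other proof in this generality.

We need none of these steps.
For each formula $\psi$ we introduce a predicate $D_\psi(y)$, meaning that
$y$ begins a $P$-indiscernible sequence which satisfies $\psi$.
Almost by the definition of dividing, an extension of pairs preserves
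these predicates exactly when it is free.
By thickness, $D_\psi(y)$ amounts to a partial type holding between $y$
and each finite tuple from $P$, and this can be written down as an
h-inductive axiom scheme.
Thus $T^\fP$ is a cat from the moment it is defined, and compactness,
amalgamation and the existence of lovely pairs come for free.
Dividing in $T^\fP$ is then computed directly, by moving one sequence
into position for each implication.
Canonical bases are used only for part (iii), whose statement
involves them.

Several ingredients are borrowed.
Free embeddings, the use of Morley sequences over $P$ to describe types,
and Proposition~\ref{prp:equiv} are due to Ben-Yaacov \cite{Pairs}.
The closest relatives of the $D_\psi$ are the predicates for dividing over
$P$ which are derived in Section~5 of \cite{Pairs}, once $T^\fP$ has been
constructed, and the axioms for the case of a low first order theory
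recalled there from \cite{BPV}.
Lemma~\ref{lem:bf} is the usual back-and-forth argument for pairs
\cite{Poi,BPV,For}, and the first half of the proof of
Theorem~\ref{thm:div} follows the pattern of the simplicity proof in
\cite{BPV}.
No result about pairs is quoted in the proof.
We do not revisit the further topics of \cite{Pairs}, such as
supersimplicity, stability and lowness.

\bigskip

We recall the background; see \cite{Pos,BP,Kam}.
\emph{Formulas} are positive existential.
A cat is presented by an \emph{h-inductive} theory $T$, that is, a set of
sentences $\forall x\,(\varphi(x) \to \chi(x))$ where $\varphi$ and $\chi$
are formulas.
We may take the language $\cL$ to be relational, and $|T|$ is the number
of formulas.
An \emph{immersion} is a homomorphism which reflects formulas.
A model is \emph{e.c.}\ if all its homomorphisms to models of $T$ are
immersions; equivalently, if the type of each of its tuples is a maximal
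set of formulas consistent with $T$.
In particular, a structure immersed in an e.c.\ model is an e.c.\ model.
Two e.c.\ models belong to the same \emph{completion} if they satisfy the
same positive sentences.

Every model maps homomorphically to a \emph{universal domain}, an e.c.\
model which is as saturated and strongly homogeneous as we wish.
There, partial types are closed under existential quantification,
indiscernible sequences can be stretched to any small order type, and an
indiscernible sequence can be extracted from any sufficiently long
sequence \cite[Lemma~1.2]{Sim}.
To \emph{conjugate} a tuple over $C$ is to replace it with its image under
an automorphism fixing $C$.
A cat is \emph{thick} if indiscernibility is type-definable,
\emph{semi-Hausdorff} if equality of types is, and \emph{Hausdorff} if its
type spaces are.

We write $b \ind_C a$ if $\tp(b/Ca)$ does not divide over $C$.
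Equivalently, every $C$-indiscernible sequence beginning with $a$ is
conjugate over $Ca$ to a $Cb$-indiscernible one.
The cat is \emph{simple} if for every finite $b$ and every $B$ there is
$C \subseteq B$ with $|C| \leq |T|$ and $b \ind_C B$.
We use the following without mention.

\begin{fct}[\cite{Sim,Thick}; see also \cite{Kam}]
  \label{fct:sim}
  In a thick simple cat, $\ind$ is invariant, symmetric and of finite
  character, and it satisfies:
  \begin{itemize}
  \item Transitivity: $a \ind_C BD$ if and only if $a \ind_C B$ and
    $a \ind_{CB} D$.
  \item Extension: for all $a,B,C$ there is $a' \equiv_C a$ with
    $a' \ind_C B$.
  \item Local character: for all $a,B$ there is $C \subseteq B$ with
    $|C| \leq |a|+|T|$ and $a \ind_C B$.
  \end{itemize}
  Every type over $C$ has Morley sequences, that is, $C$-indiscernible
  and $C$-independent sequences of realisations.
  All this remains true for hyperimaginaries, and independence is
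  unaffected by taking bounded closures.
\end{fct}

Three standard consequences will be needed.

\begin{lem}
  \label{lem:std}
  In a thick simple cat:
  \begin{enumerate}
  \item If $(d_j : j<\lambda)$ is $C$-independent, then $e \ind_C d_j$ for
    all but at most $|e|+|T|$ indices $j$.
  \item Let $J$ and $I$ be sequences of length $\omega$.
    If $J\conc I$ is $C$-indiscernible and $I$ is $CJB$-indiscernible,
    then $I$ is $CJ$-independent and $I \ind_{CJ} B$.
  \item If $b \ind_C a$ and $I$ is a $C$-indiscernible sequence of length
    $\omega$ beginning with $a$, then there is $b' \equiv_{Ca} b$ such that
    $I$ is $Cb'$-indiscernible and $b' \ind_C I$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) Choose $s \subseteq \lambda$ of size at most $|e|+|T|$ with
  $e \ind_{Cd_s} d_{<\lambda}$.
  For $j \notin s$ we have $d_j \ind_C d_s$, so $d_j \ind_C e$.

  (ii) Write $I = (d_n : n<\omega)$.
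  The type $\tp(d_{<n}/CJd_n)$ is finitely satisfiable in $J$, so $I$ is
  $CJ$-independent.
  Stretch $I$ over $CJB$ and cut it into blocks of length $n$.
  By (i) some block is independent from $B$ over $CJ$, and hence so is
  $d_{<n}$.

  (iii) Choose $J$ such that $J\conc I$ is $C$-indiscernible, and conjugate
  $b$ over $Ca$ so that $b \ind_C Ja$.
  Then conjugate $b$ over $CJa$ so that $I$ is $CJb$-indiscernible.
  By (ii), $b \ind_{CJ} I$, whence $b \ind_C I$.
\end{proof}

\section{The theory of $T$-pairs}

\begin{conv}
  From now on $T$ is a thick simple cat, possibly incomplete.
  All sets, including the pairs below, are small subsets of a universal
  domain $U$ for the relevant completion of $T$.
  Types, independence and indiscernibility refer to $T$ and $U$, unless
  $T^\fP$ is indicated by name or by a superscript $\fP$.
\end{conv}

\begin{dfn}
  A \emph{pair} $(M,P)$ consists of an e.c.\ model $M$ of $T$ and an
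  arbitrary subset $P \subseteq M$.
  A pair $(N,Q)$ is a \emph{free extension} of $(M,P)$ if $M \subseteq N$,
  $P \subseteq Q$ and $M \ind_P Q$.
\end{dfn}

\begin{ntn}
  Let $\psi(y_0,\ldots,y_{k-1})$ be a formula, the $y_i$ being copies of a
  finite tuple $y$.
  We write $D^B_\psi(a)$ if there is a $B$-indiscernible sequence
  $(a_i : i<\omega)$ in $U$ with $a_0 = a$ and
  $\vDash \psi(a_0,\ldots,a_{k-1})$.
\end{ntn}

By thickness, for each finite tuple of variables $z$ there is a partial
type $\pi_\psi(y,z)$ expressing $D^z_\psi(y)$.
Thickness and compactness give two more observations.
First,
\begin{equation}
  \label{eq:fin}
  D^B_\psi(a) \iff {}\vDash \pi_\psi(a,c) \text{ for every finite tuple }
  c \text{ from } B.
\end{equation}
Second, let $a$ be possibly infinite and let $\rho(y_{<\omega})$ be a partial
type.
Then
\begin{equation}
  \label{eq:inf}
  \begin{minipage}{0.85\textwidth}
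    $\rho$ is realised by a $B$-indiscernible sequence beginning with $a$
    if and only if $D^B_\psi(a')$ holds for every finite sub-tuple $a'$ of
    $a$ and every consequence $\psi$ of $\rho$ in the corresponding
    variables.
  \end{minipage}
\end{equation}

The whole construction rests on the next lemma.

\begin{lem}
  \label{lem:key}
  Let $C \subseteq A \cap B$.
  Then $A \ind_C B$ if and only if $D^C_\psi(a)$ implies $D^B_\psi(a)$ for
  every $\psi$ and every finite tuple $a$ from $A$.
\end{lem}
\begin{proof}
  If $B \ind_C A$, then a sequence witnessing $D^C_\psi(a)$ is conjugate over
  $Ca$ to a $B$-indiscernible one.

  Conversely, let $a$ enumerate $A$ and let $I$ be a $C$-indiscernible
  sequence beginning with $a$.
  By the hypothesis and \eqref{eq:inf}, some $B$-indiscernible sequence
  $I'$ beginning with $a$ realises $\tp(I)$.
  Since $a$ contains $C$, we have $I' \equiv_{Ca} I$.
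  Thus $B \ind_C A$.
\end{proof}

\begin{dfn}
  The language $\cL^\fP$ consists of $\cL$, a unary predicate $P$, and a
  predicate $D_\psi(y)$ for each $\psi$ as above.
  The theory $T^\fP$ consists of $T$ and the axioms
  \[
    \forall yz\, \bigl( D_\psi(y) \wedge P(z) \to \theta(y,z) \bigr),
    \qquad \theta \in \pi_\psi(y,z),
  \]
  where $z$ is any finite tuple of variables and $P(z)$ says that all its
  coordinates are in $P$.
  We regard a pair $(M,P)$ as an $\cL^\fP$-structure by interpreting
  $D_\psi$ as $D^P_\psi$.
\end{dfn}

These axioms are h-inductive, so $T^\fP$ is a cat, and $|T^\fP| = |T|$.
By \eqref{eq:fin}, every pair is a model of $T^\fP$.
By Lemma~\ref{lem:key}, \emph{an inclusion of pairs is a homomorphism if
and only if it is a free extension.}

\begin{lem}
  \label{lem:ec}
  Every e.c.\ model of $T^\fP$ is a pair, with $D_\psi$ interpreted as
  $D^P_\psi$.
\end{lem}
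\begin{proof}
  Let $N$ be such a model, and let $f$ be an $\cL$-homomorphism from $N$
  to an e.c.\ model $M$ of $T$.
  Consider the pair $(M, f(P(N)))$.
  If $N \vDash D_\psi(a)$, then the axioms give $\pi_\psi(f(a),f(c))$ for all
  $c$ from $P(N)$, so $D_\psi(f(a))$ holds in this pair by \eqref{eq:fin}.
  Thus $f$ is an $\cL^\fP$-homomorphism, and therefore an immersion.
  Identifying $N$ with its image, we see that it is an e.c.\ model of $T$
  and that $D_\psi$ has the stated meaning.
\end{proof}

\section{Lovely pairs}

Fix $\kappa > |T|$, and call a set or tuple \emph{short} if its size is less
than $\kappa$.

\begin{dfn}
  A pair $(M,P)$ is \emph{$\kappa$-lovely} if for every short
  $A \subseteq M$ and every short tuple $b$ from $U$:
  \begin{itemize}
  \item[(L1)] There is $b' \equiv_A b$ in $M$ with $b' \ind_A P$.
  \item[(L2)] If $b \ind_{A \cap P} A$, then there is $b' \equiv_A b$ in $P$.
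  \end{itemize}
\end{dfn}

It is equivalent to require this only for singletons $b$, since the
coordinates can be realised one at a time.
In \cite{Pairs}, $M$ may be any subset of an e.c.\ model, and $P$ is
required to be boundedly closed in $M$.
This gives the same lovely pairs.
Indeed, (L1) forces $M$ to be an e.c.\ model.
Moreover, if $e \in M \cap \bdd(P)$, then $e \ind_C e$ for some short
$C \subseteq P$, and (L2) over $Ce$ gives $e \in P$.

\begin{prp}
  \label{prp:sat}
  Every $\kappa$-saturated e.c.\ model $(M,P)$ of $T^\fP$ is
  $\kappa$-lovely.
\end{prp}
\begin{proof}
  A free extension of $(M,P)$ is a homomorphism, and hence an immersion.
  So any set of $\cL^\fP$-formulas over a short subset of $M$ which is
  satisfied by a short tuple in a free extension is satisfied in $(M,P)$.
  Let $A$ and $b$ be given.

  For (L2), conjugate $b$ over $A$ so that $b \ind_{A \cap P} M$, and let
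  $N \supseteq Mb$ be an e.c.\ model of $T$.
  Then $(N,Pb)$ is a free extension in which $\tp(b/A) \cup \{P(x)\}$ is
  satisfied.

  For (L1), conjugate $b$ over $A$ so that $b \ind_A P$, and consider the
  free extension $(N,P)$, where again $N \supseteq Mb$.
  Choose a short $C \subseteq P$ with $Ab \ind_C P$.
  Let $b'$ in $M$ satisfy all the $\cL^\fP$-formulas over $AC$ which $b$
  satisfies in $(N,P)$.
  Then $b' \equiv_{AC} b$.
  Let $d'$ be a finite tuple from $ACb'$, and $d$ the corresponding tuple
  from $ACb$.
  We have
  \[
    D^C_\psi(d') \Longrightarrow D^C_\psi(d) \Longrightarrow D^P_\psi(d)
    \Longrightarrow D^P_\psi(d'),
  \]
  the middle step by Lemma~\ref{lem:key}.
  The same lemma now gives $Ab' \ind_C P$.
  As $b' \ind_A C$, we conclude that $b' \ind_A P$.
\end{proof}

\begin{dfn}
  Let $a$ and $a'$ be short tuples in $\kappa$-lovely pairs $(M,P)$ and
  $(M',P')$.
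  Write $a \sim a'$ if there are short tuples $C$ in $P$ and $C'$ in $P'$
  such that
  \[
    aC \equiv a'C', \qquad a \ind_C P, \qquad a' \ind_{C'} P'.
  \]
\end{dfn}

\begin{lem}
  \label{lem:bf}
  Assume $a \sim a'$.
  Then for every short $b$ in $M$ there is $b'$ in $M'$ with
  $ab \sim a'b'$.
  Moreover, $a$ and $a'$ satisfy the same $\cL^\fP$-formulas.
\end{lem}
\begin{proof}
  Extend $C$ to a short tuple $E$ in $P$ which contains the coordinates of
  $a$ lying in $P$ and satisfies $ab \ind_E P$.
  Since $E \ind_C a$, (L2) extends $C'$ to a tuple $E'$ in $P'$ with
  $a'E' \equiv aE$.
  By (L1) there is $b'$ in $M'$ with $a'b'E' \equiv abE$ and
  $b' \ind_{a'E'} P'$.
  Together with $a' \ind_{E'} P'$ this gives $a'b' \ind_{E'} P'$, so
  $ab \sim a'b'$.

  The choice of $E$ shows that if a coordinate of $a$ is in $P$, then the
  corresponding coordinate of $a'$ is in $P'$.
  By Lemma~\ref{lem:key}, $D^P_\psi$ agrees with $D^C_\psi$ on $a$, and
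  $D^{P'}_\psi$ agrees with $D^{C'}_\psi$ on $a'$.
  So the symmetric relation $\sim$ preserves atomic formulas, and by
  back-and-forth it preserves all formulas.
\end{proof}

\begin{thm}
  \label{thm:lovely}
  The $\kappa$-saturated e.c.\ models of $T^\fP$ are exactly the
  $\kappa$-lovely pairs.
  Any cat in the language $\cL^\fP$ with this property has the same e.c.\
  models as $T^\fP$.
  The completions of $T^\fP$ correspond bijectively to those of $T$.
\end{thm}
\begin{proof}
  One inclusion is Proposition~\ref{prp:sat}.
  For the other, let $(M,P)$ be $\kappa$-lovely, and map it homomorphically
  to a $\kappa$-saturated e.c.\ model $(N,Q)$ of $T^\fP$, which is then
  $\kappa$-lovely too.
  As $M$ is an e.c.\ model of $T$, we may take the map to be an inclusion,
  and then $M \ind_P Q$.
  For short $a$ in $M$, choose a short $C \subseteq P$ with $a \ind_C P$.
  Then $a \ind_C Q$, so $a$ in $(M,P)$ is $\sim$-related to $a$ in $(N,Q)$.
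  By Lemma~\ref{lem:bf}, the inclusion is an immersion, and every type of a
  short tuple of $(N,Q)$ over $a$ is realised in $(M,P)$.
  Hence $(M,P)$ is e.c.\ and $\kappa$-saturated.

  Uniqueness holds because the e.c.\ models of a cat are the structures
  which can be immersed in its $\kappa$-saturated e.c.\ models.
  Finally, every completion of $T$ has a pair, and hence a lovely pair.
  In two lovely pairs over the same completion the empty tuples are
  $\sim$-related, so these pairs satisfy the same sentences.
\end{proof}

We turn to thickness, working in a universal domain $(M,P)$ for $T^\fP$.
It is $\kappa$-lovely for $\kappa$ as large as we wish.

\begin{dfn}
  A \emph{code} for a short tuple $a$ in $M$ is a sequence $J$ in $P$, of
  length $\omega$, such that $J\conc I$ is indiscernible for some
  $P$-indiscernible sequence $I$ in $U$, of length $\omega$, beginning with
  $a$.
\end{dfn}

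A code for $a$ restricts to a code for each sub-tuple of $a$.
By compactness, $J$ is a code as soon as its restrictions to finite
sub-tuples are.

\begin{lem}
  \label{lem:code}
  \begin{enumerate}
  \item The relation ``$J$ is a code for $a$'' is type-definable in
    $T^\fP$.
  \item The types of the codes for $a$ are the types of the Morley
    sequences in $\tp(a/P)$.
    In particular, $a$ has a code.
  \item If $J$ is a code for $a$, then $a \ind_J P$, and $\tp(J)$
    determines $\tp^\fP(a)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) If $J$ is in $P$, a $P$-indiscernible sequence beginning with $aJ$
  has the form $(a_iJ : i<\omega)$.
  Apply \eqref{eq:inf} to the tuple $aJ$ and to the partial type in
  $(y_iw_i : i<\omega)$ which says that $w_0\conc(y_i : i<\omega)$ is
  indiscernible.

  (ii) Let $J$ be a code for $a$, witnessed by $I$.
  By Lemma~\ref{lem:std}(ii), $I$ is $J$-independent and $I \ind_J P$.
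  So $I$ is a Morley sequence in $\tp(a/P)$, and $I \equiv J$.

  Conversely, stretch a given Morley sequence in $\tp(a/P)$ to one of the
  form $J\conc I$, and conjugate it over $P$ so that $I$ begins with $a$.
  Choose a short $C \subseteq P$ with $a \ind_C P$; then $J \ind_C a$.
  By (L2) we may conjugate $J\conc I$ over $Ca$ so that $J$ lies in $P$.
  Now $I$ is $CJ$-indiscernible and $P \ind_{CJ} a$, so we may conjugate
  $I$ over $CJa$ to make it $P$-indiscernible.
  Then $J$ is a code of the given type.

  (iii) We have just seen that $a \ind_J P$.
  By indiscernibility $\tp(J)$ determines $\tp(aJ)$, and
  Lemma~\ref{lem:bf} applies.
\end{proof}

\begin{thm}
  \label{thm:thick}
  $T^\fP$ is thick.
  It is semi-Hausdorff if $T$ is, and Hausdorff if $T$ is.
\end{thm}
\begin{proof}
  We claim that $(a^j : j<\omega)$ is indiscernible in $T^\fP$ if and only
  if, viewed as a single tuple, it has a code whose restrictions $J^j$ to
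  the $a^j$ form an indiscernible sequence $(J^j : j<\omega)$ in $T$.
  This condition is type-definable, so thickness will follow.
  It is sufficient by Lemma~\ref{lem:code}(iii).
  For necessity, stretch the sequence, take a code for the long sequence,
  and extract from $(a^jJ^j)_j$ a sequence which is indiscernible in
  $T^\fP$.
  Its second coordinates form a code for its first coordinates, and these
  have the same $\cL^\fP$-type as the original sequence.

  Next, $a \equiv^\fP a'$ if and only if $a$ and $a'$ have codes of the same
  type.
  This is type-definable when $T$ is semi-Hausdorff.

  Finally, let $T$ be Hausdorff and let $p_0 \neq p_1$ in $\tS_n(T^\fP)$.
  The set $F_i$ of types of codes for realisations of $p_i$ is compact,
  being a continuous image of a closed set of $\cL^\fP$-types.
  By Lemma~\ref{lem:code}(iii) the sets $F_0$ and $F_1$ are disjoint, so
  they have disjoint open neighbourhoods $O_0$ and $O_1$.
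  The condition ``$x$ has a code whose type is not in $O_i$'' defines a
  closed set omitting $p_i$.
  These two closed sets cover $\tS_n(T^\fP)$, so their complements separate
  $p_0$ and $p_1$.
\end{proof}

\begin{rmk}
  Our $T^\fP$ is the cat of \cite{Pairs}, up to a change of language.
  The predicates $R_\varphi(x)$ used there say that some Morley sequence in
  $\tp(x/P)$ satisfies $\varphi$.
  They are type-definable in $T^\fP$ by Lemma~\ref{lem:code}.
  Conversely, let $J = (w_i : i<\omega)$ be any code for $a$.
  Then $a$ has the same $\cL$-type as $w_0$, and $P(a)$ holds if and only
  if $w_0 = w_1$.
  Since $a \ind_J P$, the formula $D_\psi(a)$ holds if and only if
  $D^J_\psi(y)$ holds for some $y$ with $J\conc y$ indiscernible.
  So each atomic $\cL^\fP$-formula says that some code realises a certain
  partial type, and by compactness it is a conjunction of predicates
  $R_\varphi$.
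  The two languages therefore give the same type spaces, with the same
  topology.
\end{rmk}

\section{Independence in $T^\fP$}

We continue to work in a universal domain $(M,P)$ for $T^\fP$, taking
$\kappa$ to be a large strong limit cardinal.
Tuples $a,b,c$ are short.

\begin{fct}[\cite{Sim,Thick}, extending \cite{HKP}]
  \label{fct:cb}
  The Lascar strong type of $a$ over a set $B$ has a canonical base
  $\Cb(a/B) \in \bdd(B)$.
  This is a hyperimaginary, of length bounded in terms of $|a|+|T|$, such
  that:
  \begin{enumerate}
  \item For $e \in \bdd(B)$, we have $a \ind_e B$ if and only if
    $\Cb(a/B) \in \bdd(e)$.
  \item It is fixed by every automorphism which fixes $a$ and leaves $B$
    invariant.
  \item It is bounded over any Morley sequence over $B$ beginning with
    $a$.
  \end{enumerate}
\end{fct}

Write $a^\cb = \Cb(a/P)$.
Say that a hyperimaginary is \emph{in} $P$, or in $M$, if it has a short
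representative there.
Then $a^\cb$ is in $P$.
Indeed, it is bounded over a short $C \subseteq P$, and by (L2) a tuple
listing representatives of all its $C$-conjugates can be conjugated over
$C$ into $P$.
Passing to representatives also extends loveliness and
Lemma~\ref{lem:bf} to hyperimaginaries:

\begin{lem}
  \label{lem:hyp}
  Let $d$ be a hyperimaginary in $M$, and let $\delta,\delta'$ be
  hyperimaginaries in $P$.
  \begin{enumerate}
  \item For every $b$ in $U$ there is $b' \equiv_d b$ in $M$ with
    $b' \ind_d P$.
  \item If $e$ is a short tuple or hyperimaginary and $e \ind_\delta d$,
    then there is $e' \equiv_{d\delta} e$ in $P$.
  \item If $a$ and $a'$ are in $M$, $a\delta \equiv a'\delta'$,
    $a \ind_\delta P$ and $a' \ind_{\delta'} P$, then $a \equiv^\fP a'$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $A \subseteq M$ be a short set containing a representative of $d$, and
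  a representative of $\delta$ taken from $P$.
  For (i), conjugate $b$ over $d$ so that $b \ind_d A$, and apply (L1).
  For (ii), choose a representative $E$ of $e$ with $E \ind_{e\delta} d$, so
  that $E \ind_\delta d$.
  Conjugate $E$ over $d\delta$ so that $E \ind_\delta A$, and apply (L2).
  For (iii), let $C$ in $P$ represent $\delta$.
  As $C \ind_\delta a$, part (ii) gives $C'$ in $P$ with
  $a'\delta'C' \equiv a\delta C$.
  These witness $a \sim a'$.
\end{proof}

\begin{ntn}
  Given $a,b,c$ in $M$, put $\alpha = a^\cb$, $\beta = (ab)^\cb$ and
  $\gamma = (ac)^\cb$.
  Thus $\alpha \in \bdd(\beta) \cap \bdd(\gamma)$, and
  \[
    a \ind_\alpha P, \qquad ab \ind_\beta P, \qquad ac \ind_\gamma P.
  \]
\end{ntn}

The next statement, from \cite{Pairs}, is a computation inside $T$.
We include a proof for completeness.
Here $\bar a$ stands for $(a_i : i<\omega)$, and similarly for $\bar b$ and
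$\bar c$.

\begin{prp}
  \label{prp:equiv}
  The following are equivalent:
  \begin{enumerate}
  \item $b \ind_{aP} c$ and $\beta \ind_\alpha \gamma$.
  \item $b\beta \ind_{a\alpha} c\gamma$ and $abc \ind_{\beta\gamma} P$
    (that is, $(abc)^\cb \in \bdd(\beta\gamma)$).
  \item $b\beta \ind_{a\alpha} c\gamma$ and $b \ind_{aP} c$.
  \item $\bar b \ind_{\bar a} \bar c$ for every Morley sequence
    $(a_ib_ic_i : i<\omega)$ in $\tp(abc/P)$.
  \item $\bar b \ind_{\bar a} \bar c$ for some such sequence.
  \end{enumerate}
\end{prp}
\begin{proof}
  (i) $\Longrightarrow$ (ii).
  From $b \ind_{a\beta} P$ and $b \ind_{aP} c$ we get $b \ind_{a\beta} cP$.
  From $\beta \ind_\gamma ac$ and $\beta \ind_\alpha \gamma$ we get
  $\beta \ind_\alpha ac\gamma$.
  Together these give $b\beta \ind_{a\alpha} c\gamma$.
  The first also gives $b \ind_{ac\beta\gamma} P$, whence
  $abc \ind_{\beta\gamma} P$.

  (ii) $\Longrightarrow$ (iii).
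  We have $b \ind_{a\beta\gamma} c$ and $b \ind_{ac\beta\gamma} P$, so
  $b \ind_{a\beta\gamma} cP$, and $b \ind_{aP} c$.

  (iii) $\Longrightarrow$ (i).
  Combine $\beta \ind_{a\alpha} \gamma$ with $\beta \ind_\alpha a$.

  Now consider a Morley sequence as in (iv).
  Conjugating it over $P$, we may assume that it begins with $abc$.
  Since its terms are independent over $P$, induction and
  Fact~\ref{fct:cb} give
  \begin{gather*}
    \bar a \ind_\alpha P, \qquad \bar a\bar b \ind_\beta P, \qquad
    \bar a\bar c \ind_\gamma P,
    \\
    \alpha \in \bdd(\bar a), \qquad \beta \in \bdd(\bar a\bar b), \qquad
    \gamma \in \bdd(\bar a\bar c).
  \end{gather*}

  (i) $\Longrightarrow$ (iv).
  For each $i$ we have $b_i \ind_{a_iP} c_i$, and $a_ib_ic_i$ is independent
  over $P$ from all the other terms.
  So $b_i \ind_{\bar a b_{<i} P} \bar c$, and by induction
  $\bar b \ind_{\bar aP} \bar c$.
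  The computation in (i) $\Longrightarrow$ (ii), applied to
  $\bar a,\bar b,\bar c$, now yields $\bar b \ind_{\bar a\alpha} \bar c$, and
  $\alpha \in \bdd(\bar a)$.

  (iv) $\Longrightarrow$ (v). Morley sequences exist.

  (v) $\Longrightarrow$ (i).
  We have $\beta \ind_{\bar a\alpha} \gamma$ and $\beta \ind_\alpha \bar a$, so
  $\beta \ind_\alpha \gamma$.
  Let $R = (a_ib_ic_i : 0<i<\omega)$.
  Then $abc \ind_P R$, and also $abc \ind_R P$, because $R$ is conjugate over
  $P$ to the whole sequence and so $(abc)^\cb \in \bdd(R)$.
  Hence
  \[
    \bar b \ind_{\bar a} \bar c \Longrightarrow b \ind_{aR} c
    \Longrightarrow b \ind_{aRP} c \Longrightarrow b \ind_{aP} c.
    \qedhere
  \]
\end{proof}

\begin{thm}
  \label{thm:div}
  The type $\tp^\fP(b/ac)$ does not divide over $a$ if and only if the
  conditions of Proposition~\ref{prp:equiv} hold.
  Moreover, $T^\fP$ is simple.
\end{thm}
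\begin{proof}
  Assume that the conditions hold, and let $(c_j : j<\omega)$ be
  $a$-indiscernible in $T^\fP$, with $c_0 = c$.
  Let $\gamma_j$ be the image of $\gamma$ under an automorphism of $(M,P)$
  taking $ac$ to $ac_j$.
  By Fact~\ref{fct:cb}(ii), $\gamma_j$ does not depend on the automorphism,
  and the sequence $(c_j\gamma_j : j<\omega)$ is $a\alpha$-indiscernible.
  Let $d$ consist of this sequence together with $a\alpha$.
  As $b\beta \ind_{a\alpha} c\gamma$, Lemma~\ref{lem:std}(iii) gives
  $b'\beta'$ with
  \[
    b'\beta' \ind_{a\alpha} d \qquad\text{and}\qquad
    b'\beta'c_j\gamma_j \equiv_{a\alpha} b\beta c\gamma \quad\text{for all } j.
  \]
  Since $\beta' \ind_\alpha a$, we have $\beta' \ind_\alpha d$.
  By Lemma~\ref{lem:hyp}(ii) and (i), we may conjugate $b'\beta'$ over $d$ so
  that $\beta'$ is in $P$, $b'$ is in $M$, and $b' \ind_{d\beta'} P$.
  Then $b' \ind_{a\alpha\beta'} dP$.
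  Combined with $ac_j \ind_{\gamma_j} P$, this gives
  \[
    ab'c_j \ind_{\alpha\beta'\gamma_j} P.
  \]
  Also $abc \ind_{\alpha\beta\gamma} P$, by condition (ii).
  So $ab'c_j \equiv^\fP abc$ for all $j$, by Lemma~\ref{lem:hyp}(iii), and
  $\tp^\fP(b/ac)$ does not divide over $a$.

  Conversely, assume that $\tp^\fP(b/ac)$ does not divide over $a$.
  Let $\lambda < \kappa$ be a cardinal greater than $|b|+|\beta|+|T|$, and let
  $(c_j\gamma_j : j<\lambda)$ be a Morley sequence in $\tp(c\gamma/a\alpha)$.
  Since $\gamma \ind_\alpha a$, the $\gamma_j$ are independent over $\alpha$ and
  $\gamma_{<\lambda} \ind_\alpha a$.
  By Lemma~\ref{lem:hyp}(ii) and (i), we may conjugate the sequence over
  $a\alpha$ so that $\gamma_{<\lambda}$ is in $P$, $c_{<\lambda}$ is in $M$, and
  $c_{<\lambda} \ind_{a\alpha\gamma_{<\lambda}} P$.
  Then for every $j$,
  \[
    c_j \ind_{a\alpha\gamma_j} c_{\neq j}P.
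  \]
  It follows that the $c_j$ are independent over $aP$.
  As $a \ind_\alpha P$, it also follows by induction that
  $ac_s \ind_{\alpha\gamma_s} P$ for every finite $s \subseteq \lambda$.
  By Lemma~\ref{lem:hyp}(iii), $(c_j : j<\lambda)$ is therefore an
  $a$-indiscernible sequence in $\tp^\fP(c/a)$.
  So there is $b'$ in $M$ with $ab'c_j \equiv^\fP abc$ for all $j$.
  Two applications of Lemma~\ref{lem:std}(i) give an index $j$ such that
  \[
    b' \ind_{aP} c_j \qquad\text{and}\qquad (ab')^\cb \ind_\alpha \gamma_j.
  \]
  Since $(ac_j)^\cb \in \bdd(\alpha\gamma_j)$, condition (i) holds for
  $a,b',c_j$, and by homogeneity it holds for $a,b,c$.

  Finally, let $b$ be finite and $c$ arbitrary, and take a Morley sequence
  $(b_ic_i : i<\omega)$ in $\tp(bc/P)$.
  Local character in $T$, applied to the countable tuple $\bar b$, gives a
  sub-tuple $a$ of $c$ with $|a| \leq |T|$ and $\bar b \ind_{\bar a} \bar c$.
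  This is condition (v), so $\tp^\fP(b/c)$ does not divide over $a$.
  Thus $T^\fP$ is simple.
\end{proof}

Theorems \ref{thm:lovely}, \ref{thm:thick} and \ref{thm:div} together prove
Theorem~\ref{thm:main}.

\end{document}
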